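\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\app}{\hfill{\rm Proved in the Appendix.}}
\newtheorem{result}{Result}

\title{When does the coverage property validate approximate Bayesian computation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Bayesian computation (ABC) is often checked by testing whether its credible intervals have the right coverage on simulated datasets. Prangle, Blum, Popovic and Sisson showed that the exact posterior passes this check. They proposed drawing the test datasets from a truncated prior, and left open whether an incorrect ABC approximation can then also pass. We settle this question for continuous data, and for every distribution of the test datasets. Apart from point masses, only one such distribution can exclude false positives: the prior predictive weighted by the ABC acceptance probability. It does so if and only if the kernel is strictly positive definite. In particular, the truncated prior and the uniform kernel each admit false positives. Under the valid design, the variance of the $p$-values alone decides whether ABC is exact, and there are analogous criteria for multivariate parameters and model choice. We also bound the mean error of rejection ABC by an integral of coverage defects over smaller tolerances, with an optimal exponent and no smoothness assumption in the data.
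\end{abstract}

\section{Introduction}

Consider a Bayesian model with prior $\pi(\theta)$, likelihood $\pi(y|\theta)$ and posterior $\pi(\theta|y)$, and let $\mu$ be the prior predictive distribution of the data. When the likelihood can be simulated but not evaluated, approximate Bayesian computation (ABC) draws pairs $(\theta_i,y_i)$ from the model and gives $\theta_i$ the weight $K(y_{\rm obs},y_i)$. The kernel $K$ favours datasets within a tolerance $\epsilon$ of the observed data. The uniform kernel $K(y,y')=\I[\|y-y'\|\le\epsilon]$ gives rejection ABC. For data $y$, the weighted sample targets
\begin{equation}\label{eq:abc}
\pi_{\rm ABC}(\theta|y)\propto\int K(y,y')\,\pi(\theta|y')\,\mu(dy').
\end{equation}
If summary statistics are used, then $y$ denotes the summaries throughout.

\subsection{Diagnostics for ABC}

Prangle et al.\ (2014), building on Cook et al.\ (2006), assess \eqref{eq:abc} through the \emph{coverage property}. One simulates a test pair $(\theta_0,y_0)$, analyses $y_0$, and asks whether the posterior $p$-value of $\theta_0$ is uniform. They prove that the exact posterior has this property, and that the prior has it too when test pairs come from the prior. To remove this false positive they restrict $y_0$ to a neighbourhood of $y_{\rm obs}$. They point out that their results do not exclude other false positives, although they knew of none likely to arise from ABC.

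We answer two questions. First, for which kernels and test distributions does coverage imply that ABC is correct? Result \ref{res:main}, our main theorem, gives a necessary and sufficient condition. Second, does approximate coverage imply approximate correctness? Result \ref{res:error} shows that it does, if a suitable version is checked at all smaller tolerances too.

Later work has strengthened coverage diagnostics by asking for more than one fixed test. Lee et al.\ (2019) and Xing et al.\ (2020) estimate coverage conditionally on the data, and the latter give numerical examples in which $p$-value histograms mislead. Coverage conditional on every dataset identifies the posterior (Zhao et al., 2021; Modr\'ak et al., 2025, Theorem 5). Lemos et al.\ (2023, Theorem 3) require coverage for every data-dependent placement of the credible regions. Linhart et al.\ (2023) learn a classifier, and Chen et al.\ (2025) learn a placement. Modr\'ak et al.\ (2025, Theorem 6) give a single decisive test quantity, but it involves the unknown posterior density.

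Those results apply to general approximations. By using the structure of \eqref{eq:abc}, we obtain identification from one unconditional moment of the ordinary $p$-value, with no learning step or likelihood evaluation, and we determine exactly when this is possible. Our error bound also differs from convergence rates such as those of Barber et al.\ (2015), which rest on smoothness of the model.

Several earlier ideas enter the proofs. The counting step in Result \ref{res:ineq} is a weighted form of Landau's (1953) inequality for tournaments, which Barber et al.\ (2021) used in predictive inference. Meng (1994) proved a convex ordering like ours for posterior predictive $p$-values, and Gneiting and Ranjan (2013) proved overdispersion for linear pools of calibrated forecasts. Result \ref{res:multi} uses the random projection principle of Cuesta-Albertos et al.\ (2007). Result \ref{res:error} uses the exact calibration of noisy ABC (Fearnhead and Prangle, 2012; see Hore and Barber, 2025, for a conformal counterpart) and a covering argument in the style of Stone (1977).

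Section \ref{sec:coverage} states the theory, and Section \ref{sec:method} gives an algorithm. Section \ref{sec:examples} works through examples, including those that show the error bound to be sharp. Section \ref{sec:discussion} discusses the scope of the results.

\section{Coverage}\label{sec:coverage}

Let the data lie in a standard Borel space $\Y$. Let $K\ge0$ be symmetric, and suppose that $Z(y)=\int K(y,y')\mu(dy')$ is positive, finite and $\mu$-integrable. Writing $\mu(f)=\int f\,d\mu$, define
\[
P(y,dy')=\frac{K(y,y')\mu(dy')}{Z(y)},\qquad
\nu(dy)=\frac{Z(y)\mu(dy)}{\mu(Z)}.
\]
When $K\le1$, $Z(y)$ is the ABC acceptance probability at $y$, so we call $\nu$ the \emph{acceptance-weighted} distribution. The law
\[
\lambda(dy,dy')=\nu(dy)P(y,dy')
\]
is symmetric. Hence $\nu P=\nu$, and $P$ is a self-adjoint contraction on $L^2(\nu)$, whose inner product we denote by $\langle\cdot,\cdot\rangle$.

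We call $K$ \emph{positive definite} if
\[
\langle h,Ph\rangle=\frac1{\mu(Z)}\iint K(y,y')h(y)h(y')\,\mu(dy)\mu(dy')\ge0
\]
for every bounded measurable $h$. It is \emph{strictly} positive definite if, in addition, equality forces $h=0$ almost everywhere.

\subsection{Parameter inference}

Take $\theta$ to be scalar. A \emph{posterior family} is a measurable family $(F_y)_{y\in\Y}$ of continuous distribution functions. Together with $\mu$ it specifies a Bayesian model. By \eqref{eq:abc}, the ABC distribution function is
\[
G_y(t)=\int F_{y'}(t)\,P(y,dy').
\]

\paragraph{Definition of coverage and false positives:}
Given a test distribution $\eta$ on $\Y$, draw $y_0\sim\eta$ and $\theta_0\sim F_{y_0}$, and put $p_0=G_{y_0}(\theta_0)$. \emph{Coverage} holds if $p_0\sim U(0,1)$. A \emph{false positive} is a posterior family for which coverage holds although $\eta\{y:G_y\ne F_y\}>0$.
\vspace{3mm}

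This is the form of coverage in Result 3 of Prangle et al.\ (2014). Their truncated prior corresponds to $\eta=\mu(\cdot\,|A)$ for a neighbourhood $A$ of $y_{\rm obs}$. We define the \emph{coverage defect} and the conditional coverage error by
\[
D=\tfrac1{12}-\Var(p_0),\qquad r_u(y)=\Pr(p_0\le u\,|\,y_0=y)-u.
\]
False positives occur when the errors $r_u(y)$ cancel on averaging over $y$. The first result rules out such cancellation.

\begin{result}\label{res:ineq}
Let $\eta=\nu$ and let $K$ be positive definite. Then $\E p_0=1/2$, and
\begin{equation}\label{eq:cx}
\tfrac12u^2-\E(u-p_0)_+\ \ge\ \tfrac12\langle r_u,Pr_u\rangle\ \ge\ 0,\qquad 0\le u\le1.
\end{equation}
Thus $p_0$ is smaller than $U(0,1)$ in the convex order, and $D\ge\int_0^1\langle r_u,Pr_u\rangle\,du$. If $K$ is strictly positive definite, the following are equivalent: coverage holds; $D=0$; $G_y=F_y$ for $\mu$-almost every $y$. \app
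\end{result}

For the converse we work in the usual setting of ABC with continuous data.

\paragraph{Condition (R):}
The set $\Y\subseteq\mathbb R^d$ is open and convex, and $\mu$ has a bounded, continuous, positive density on it. The kernel is $K(y,y')=k(\|y-y'\|)$ for the Euclidean norm, where $k:[0,\infty)\to[0,1]$ is non-increasing, $k(0+)=1$ and $\int k(\|x\|)\,dx<\infty$.

\begin{result}\label{res:main}
Fix $\mu$ and $K$ satisfying (R), and let $\eta$ be any probability distribution on $\Y$. There are no false positives if and only if either
\begin{enumerate}
\item[(i)] $\eta$ is a point mass, or
\item[(ii)] $\eta=\nu$ and $K$ is strictly positive definite. \app
\end{enumerate}
\end{result}

Case (i) requires exact posterior samples at a fixed dataset, so (ii) is the only usable design. The false positives are constructed for the given $\mu$. After an increasing transformation of $\theta$, they can also have any prescribed prior with a positive density on an interval.

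A truncated prior with $0<\mu(A)<1$ is neither a point mass nor equal to $\nu$. It therefore admits false positives for every kernel in (R), at every tolerance. The same holds for the untruncated prior unless $Z$ is constant.

The uniform kernel is never strictly positive definite under (R): take $h\ne0$ supported in a ball of diameter less than $\epsilon$, with $\mu(h)=0$. Requiring also that the first and second moments of $h\mu$ vanish rules out the Epanechnikov kernel. Neither kernel can be repaired by any non-degenerate choice of $\eta$. In contrast, the Gaussian and Laplace kernels have positive Fourier transforms, and so are strictly positive definite.

Prangle et al.\ (2014) also raise the need for a joint diagnostic when $\theta$ is a vector. One random projection is enough. Since coordinates can be transformed, we may take $\theta$ to be bounded.

\begin{result}\label{res:multi}
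Let $\theta\in[0,1]^p$ have a posterior density for every $y$. Let $\eta=\nu$, let $K$ be strictly positive definite, and write $D(v)$ for the coverage defect of $v\cdot\theta$. If the joint ABC posterior is incorrect on a set of positive $\mu$-measure, then $D(v)>0$ for Lebesgue-almost every $v\in\mathbb R^p$. Otherwise $D(v)=0$ for all $v\ne0$. \app
\end{result}

\subsection{Model inference}

For models $i=1,\dots,M$, let $f_i(y)$ be the posterior probability of model $i$. Its ABC approximation is $g_i=Pf_i$. Draw $y_0\sim\eta$, and let $m_0=i$ with probability $f_i(y_0)$. Following Prangle et al.\ (2014), coverage means that $\Pr(m_0=i\,|\,g_i(y_0)\in I)\in I$ for every $i$ and every closed interval $I\subseteq[0,1]$ for which the conditioning event has positive probability. The counterpart of $D$ is
\[
D_{\rm mod}=\E g_{m_0}(y_0)-\E\sum_i g_i(y_0)^2.
\]

\begin{result}\label{res:model}
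Let $\eta=\nu$ and let $K$ be positive definite. Then
\[
D_{\rm mod}\ge\sum_i\langle f_i-g_i,P(f_i-g_i)\rangle\ge0.
\]
If $K$ is strictly positive definite, the following are equivalent: coverage holds; $D_{\rm mod}=0$; $g_i=f_i$ $\mu$-almost everywhere for every $i$. \app
\end{result}

\subsection{Approximation error}\label{sec:error}

Under (R), the only bounded functions fixed by $P$ are constants. ABC is then exact only if the data are uninformative, so for the valid design $D>0$ in every informative model. It remains to relate the size of the defect to the size of the error.

For continuous distribution functions, let
\[
\omega(F,G)^2=\int(F-G)^2\,dF=\int(F-G)^2\,dG.
\]
The integrals agree because $\int(F-G)^2\,d(F-G)=0$. This Cram\'er--von Mises discrepancy has a direct meaning here: $\omega(F_y,G_y)$ is the root mean square, over all levels, of the coverage error of one-sided ABC credible intervals at $y$.

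\begin{result}\label{res:identity}
Let $\eta=\nu$ and $(y_0,y_1)\sim\lambda$. For any $K$,
\[
\E\omega(F_{y_0},G_{y_0})^2+D=\tfrac12\E\omega(F_{y_0},F_{y_1})^2.
\]
\app
\end{result}

To compare tolerances, we use kernels for which $\nu=\mu$ at every scale. Let $\mu$ be any distribution on $\mathbb R^d$, let $\gamma_s$ be the $N(0,s^2I)$ density, and put $m_s=\gamma_s*\mu$. Write $\Gamma^s_z$ for the ABC distribution function at $z\in\mathbb R^d$ with kernel $\gamma_s(z-y')$. Noisy ABC reports $\Gamma^s_{y+s\xi}$, where $\xi\sim N(0,I)$. Its average over the noise,
\[
\bar G^s_y=\E\Gamma^s_{y+s\xi},
\]
is the ABC distribution function for the kernel
\[
\bar K_s(y,y')=\int\frac{\gamma_s(z-y)\gamma_s(z-y')}{m_s(z)}\,dz.
\]
This kernel has $Z\equiv1$. It is strictly positive definite, since its quadratic form is $\int\{\gamma_s*(h\mu)\}^2/m_s$. So Result \ref{res:ineq} applies with $\eta=\mu$. Let $D_s=\frac1{12}-\Var\bar G^s_{y_0}(\theta_0)$ be the corresponding defect.

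\begin{result}\label{res:error}
For every distribution $\mu$ on $\mathbb R^d$, every posterior family and every $\epsilon>0$,
\begin{equation}\label{eq:err1}
\int\omega(F_y,\bar G^\epsilon_y)\,\mu(dy)\le5d\int_0^\epsilon\sqrt{D_s}\,\frac{ds}s.
\end{equation}
If $G^\epsilon_y$ is the rejection ABC distribution function with tolerance $\epsilon$, then
\begin{equation}\label{eq:err2}
\int\omega(F_y,G^\epsilon_y)\,\mu(dy)\le4(1+5^d)\left\{\sqrt{D_\epsilon}+5d\int_0^\epsilon\sqrt{D_s}\,\frac{ds}s\right\}.
\end{equation}
\app
\end{result}

Thus the error is controlled by the area under a plot of $\sqrt{D_s}$ against $\log s$. This area is small for regular models. Indeed, for $\bar K_s$ the pair in Result \ref{res:identity} is conditionally independent and identically distributed given $y_0+s\xi$, so $\E\|y_0-y_1\|^2\le2ds^2$. Consequently
\begin{equation}\label{eq:lip}
\omega(F_y,F_{y'})\le\ell\|y-y'\|\ \text{ on the support of }\mu
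\quad\Longrightarrow\quad D_s\le d\,\ell^2s^2,
\end{equation}
and both bounds are then $O(\epsilon)$.

\section{Method}\label{sec:method}

\subsection{Algorithm}

Test pairs for $\nu$ are obtained by weighting each simulation by its own acceptance rate.

\begin{enumerate}
\item Choose a strictly positive definite kernel with $0\le K\le1$. Simulate independent pairs $(\theta_i,y_i)$, $i=1,\dots,N$, from the model.
\item For each $i$, compute
\[
W_i=\frac1{N-1}\sum_{j\ne i}K(y_i,y_j),\qquad
\hat p_i=\frac{\sum_{j\ne i}K(y_i,y_j)\I[\theta_j<\theta_i]}{\sum_{j\ne i}K(y_i,y_j)}.
\]
\item Plot the histogram of the $\hat p_i$ with weights $W_i$, and report
\[
\hat D=\frac1{12}-\frac{\sum_iW_i(\hat p_i-1/2)^2}{\sum_iW_i}.
\]
\end{enumerate}
Set $\hat p_i=1/2$ if $W_i=0$, and $\hat D=0$ if all weights vanish.

To focus on a neighbourhood $A$ of $y_{\rm obs}$, discard the simulations outside $A$ both as test pairs and as ABC proposals. This replaces $\mu$ by $\mu(\cdot\,|A)$ and leaves the posteriors on $A$ unchanged, so Result \ref{res:ineq} and Results \ref{res:multi}--\ref{res:error} still apply. Rejection ABC at $y_{\rm obs}$ is also unchanged if $A$ contains its acceptance region.

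\subsection{Diagnostic statistics}

The $\hat p_i$ are dependent because they share simulations. The next bound allows for this.

\begin{result}\label{res:finite}
For $\eta=\nu$ and $N\ge2$, we have $\E|\hat D-D|\le2\{(N-1)\mu(Z)\}^{-1/2}$. \app
\end{result}

Here $(N-1)\mu(Z)$ is the mean number of acceptances per analysis. The defects $D_s$ can also be simulated, using ordinary Gaussian ABC. By \eqref{eq:Ds} in the Appendix, $D_s=\frac12\E\{\Gamma^s_z(\theta_0)-\Gamma^s_{z'}(\theta_0)\}^2$, where $z$ and $z'$ are independent $N(y_0,s^2I)$ perturbations of $y_0$.

\section{Analyses}\label{sec:examples}

\subsection{A periodic example}

The false positives built for Result \ref{res:main} are small perturbations of an uninformative model. For the design of Prangle et al.\ (2014) the error can also be large. Let $y=n+\theta+\zeta$, where $\theta\sim U(0,1)$, $n$ is uniform on $\{-3,\dots,3\}$ and $\zeta\sim U(-a,a)$ with $a<1/2$, all independently. The likelihood has period one in $y$ on $[-1,1]$.

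Take $A=[-1/2,1/2]$ and the uniform kernel with $\epsilon=1/2$. Each relevant window covers exactly one period. So the ABC posterior is $U(0,1)$ at every $y\in A$, and $\theta_0\sim U(0,1)$ under the truncated prior. Coverage is exact, yet each true posterior is supported on a set of length $2a$.

\subsection{Sharpness of the error bound}

Put $\psi(t)=t(1-t)$ and $F_y(t)=t+\psi(t)h(y)$ on $[0,1]$, where $|h|\le1$. Since $\int_0^1\psi^2=1/30$ and $\int_0^1\psi^2\psi'=0$, direct calculation and Result \ref{res:identity} give, for any kernel and $\eta=\nu$,
\[
\omega(F_y,G_y)=\frac{|h(y)-Ph(y)|}{\sqrt{30}},\qquad
D=\frac{\langle h-Ph,Ph\rangle}{30}.
\]
Three choices of $h$ show that the form of \eqref{eq:err2} cannot be improved.

\emph{The exponent $1/2$ is optimal.} Let $\mu=U(0,1)$ and $h(y)=\kappa y$. The error of rejection ABC is a positive multiple of $\kappa$, while $D_s\le\kappa^2s^2$ by \eqref{eq:lip}. Letting $\kappa\to0$ excludes any larger power of the defects.

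\emph{No fixed finite set of tolerances suffices.} Let $\mu=U(0,1)$ and $h(y)=\cos(ny)$. By the Riemann--Lebesgue lemma, $Ph\to0$ pointwise for each kernel as $n\to\infty$. So $D_s\to0$ for every fixed $s$, while the error tends to $2/(\pi\sqrt{30})$.

\emph{The constant in \eqref{eq:err2} must grow exponentially with $d$.} A spherical cap of angular radius $\pi/3$ has exponentially small measure. Hence there are $n\ge e^{cd}$ unit vectors at mutual distances greater than one, for an absolute $c>0$. Let $\mu$ be uniform on these vectors and the origin, let $h$ be the indicator of the origin, and take $\epsilon=1$. Rejection ABC has $Ph=1/2$ at each unit vector, so its error is at least $1/(4\sqrt{30})$. Result \ref{res:identity} and \eqref{eq:lip} give $D_s\le\min(1/n,\,d s^2)$. The expression in braces in \eqref{eq:err2} is therefore $O\{d\,n^{-1/2}\log(nd)\}$.

\section{Discussion}\label{sec:discussion}

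Whether coverage validates ABC depends on both the kernel and the test distribution. For continuous data, a non-degenerate test distribution must be invariant under the ABC smoothing operator, and that operator must be strictly positive definite. In that case errors at different datasets cannot cancel, and any error lowers the variance of the $p$-values.

The results have limits. They concern kernel ABC without regression adjustment or nearest-neighbour tolerances. For model inference we prove that the design is sufficient, but not that it is necessary. Result \ref{res:error} bounds an average over datasets, which may be localised near $y_{\rm obs}$, rather than the error at $y_{\rm obs}$ itself. It also involves tolerances too small to examine with a finite simulation. The oscillating example shows that some information about those scales is needed, either from the defects or from an assumption such as that in \eqref{eq:lip}.

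\section*{Appendix: Proofs}

We use two elementary facts. First, if $\theta\sim F$, $G$ is a distribution function and $G(\theta)$ is uniform, then $F=G$. Indeed,
\begin{equation}\label{eq:pit}
F(t)\le\Pr\{G(\theta)\le G(t)\}=G(t),\qquad
1-F(t)\le\Pr\{G(\theta)\ge G(t)\}=1-G(t).
\end{equation}
Second, let $(y_0,y_1)\sim\lambda$ and, given these, draw $\theta_j\sim F_{y_j}$ independently. The pairs $(\theta_0,y_0)$ and $(\theta_1,y_1)$ are exchangeable, $\theta_0\ne\theta_1$ almost surely, and $p_0=\Pr(\theta_1<\theta_0\,|\,\theta_0,y_0)$. In particular $\E p_0=1/2$ whenever $\eta=\nu$, for any $K$.

\paragraph{Proof of Result \ref{res:ineq}:}
In the construction above, let $S_j$ be the event $G_{y_j}(\theta_j)\le u$. By exchangeability,
\[
\E\{p_0\I[S_0]\}=\Pr(S_0,\ \theta_1<\theta_0)\ge\Pr(S_0\cap S_1,\ \theta_1<\theta_0)=\tfrac12\Pr(S_0\cap S_1).
\]
Also $\Pr(S_0)=u+\nu(r_u)$ and
\[
\Pr(S_0\cap S_1)=\langle u+r_u,P(u+r_u)\rangle=u^2+2u\nu(r_u)+\langle r_u,Pr_u\rangle.
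\]
Substituting into $\E(u-p_0)_+=u\Pr(S_0)-\E\{p_0\I[S_0]\}$ gives \eqref{eq:cx}. Together with $\E p_0=1/2$, this is the convex ordering. The left side of \eqref{eq:cx} integrates to $\frac16-\frac12\E(1-p_0)^2=D/2$, which gives the bound on $D$.

Exactness implies coverage, and coverage implies $D=0$. If $D=0$ and $K$ is strictly positive definite, then $r_u(y)=0$ for almost all $(u,y)$. By right continuity in $u$, $p_0$ is uniform given $y_0=y$ for almost every $y$. Now apply \eqref{eq:pit}. \hfill$\square$

\paragraph{Proof of Result \ref{res:main}:}
Sufficiency follows from \eqref{eq:pit} in case (i) and from Result \ref{res:ineq} in case (ii). Suppose that neither case holds. We perturb an uninformative model, and then cancel its remaining coverage error exactly by a fixed point argument.

\medskip\noindent\emph{Step 1: consequences of (R).}

(a) The map $y\mapsto P(y,\cdot)$ is locally Lipschitz in total variation. To see this, write $k(\|x\|)=\int_0^1\I[\|x\|<\rho(a)]\,da$ almost everywhere. Then $\int_0^1\rho^d<\infty$, and so $\int_0^1\rho^{d-1}<\infty$. A ball of radius $\rho$ and its translate by $v$ differ in a set of volume at most $C\rho^{d-1}\|v\|$. As $\mu$ has a bounded density, $y\mapsto K(y,\cdot)$ is Lipschitz into $L^1(\mu)$. The claim follows since $Z$ is positive.

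(b) If $f\in L^2(\nu)$ and $Pf=f$, then $f$ is constant almost everywhere. Indeed $\int\{f(y)-f(y')\}^2d\lambda=2\langle f,f-Pf\rangle=0$, so $f$ is almost everywhere constant on each small ball, and $\Y$ is connected.

(c) The only invariant distribution of $P$ is $\nu$. Any invariant distribution has a density $f$ with respect to $\nu$, and $Pf=f$ by the symmetry of $\lambda$. For $c>0$ we have $P(f\wedge c)\le f\wedge c$, and the two sides have equal means. So they are equal, and (b) applies to every $f\wedge c$.

(d) The law $\lambda$ is carried by the open convex set
\[
\Omega=\bigl\{(y,y')\in\Y^2:\|y-y'\|<\sup\{r:k(r)>0\}\bigr\}.
\]
Its density is bounded, and is bounded away from zero on compact subsets of $\Omega$.

\medskip\noindent\emph{Step 2: choice of directions.}
Put $\psi(t)=t(1-t)$. We choose bounded functions $h$ and $w\ge0$ such that, with $g=Ph$,
\begin{equation}\label{eq:hw}
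\eta(h-g)=0,\qquad\eta\{h\ne g\}>0,\qquad\eta(w)=1.
\end{equation}

\emph{Case A: $\eta\ne\nu$.} By (c), $\eta P\ne\eta$. So there is a bounded continuous $w\ge0$ with $\eta(Pw)<\eta(w)=1$. Take distinct points $x_1,x_2\in\Y$ in the support of $\eta$. Take continuous $h_1,h_2:\Y\to[0,1]$ with $h_i(x_j)=\I[i=j]$, whose supports are so small that $Ph_i(x_j)<1/4$ for all $i,j$. The matrix with entries $(h_i-Ph_i)(x_j)$ is invertible. Some non-trivial combination $h$ of $h_1,h_2$ has $\eta(h-g)=0$. The function $h-g$ is continuous, and non-zero at $x_1$ or $x_2$, so \eqref{eq:hw} holds.

\emph{Case B: $\eta=\nu$ and $K$ is not strictly positive definite.} Suppose first that $Ph=0$ in $L^2(\nu)$ for some bounded non-zero $h$. Then $\nu(h)=0$. For small $\kappa>0$, the family $F_y(t)=t+\kappa\psi(t)h(y)$ has $G_y(t)=t$ and $\theta_0\sim U(0,1)$, so it is a false positive. Assume from now on that no such $h$ exists.

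Let $Q(f)=\langle f,(P-P^2)f\rangle$. There is a bounded non-zero $h_-$ with $\langle h_-,Ph_-\rangle\le0$, and then $Q(h_-)\le-\langle Ph_-,Ph_-\rangle<0$.

The form $Q$ also takes a positive value. Our assumption excludes $K\equiv1$ on $\Y^2$. Since $\Y$ is open and $k$ is monotone, there are two points of $\Y$ and a constant $c<1$ such that $K\le c$ on $B_1\times B_2$ for all small balls $B_1,B_2$ around them. On $B_i\times B_i$, $K$ is arbitrarily close to one. So $\langle f,Pf\rangle$ is positive definite on the span of the indicators of these balls. Some $f$ in this span has $\nu(f)=0$ and $\langle f,Pf\rangle>0$. By (b), $f$ is orthogonal to the eigenspace of $P$ at $1$. Its spectral projection onto $(0,1)$ is therefore non-zero, and $Q$ is positive at that projection. Approximation in $L^2(\nu)$ gives a bounded $h_+$ with $Q(h_+)>0$.

On the plane spanned by $h_-$ and $h_+$, the form $Q$ is indefinite, hence non-degenerate. Choose $h\ne0$ in this plane with $Q(h)=0$. By non-degeneracy $e=P(h-g)$ is non-zero in $L^2(\nu)$, and $\nu(e)=0$. Put $w=1-e/(2\sup|e|)$. Then \eqref{eq:hw} holds, and
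\begin{equation}\label{eq:caseB}
\langle h-g,g\rangle=0,\qquad\tfrac12\le w\le\tfrac32,\qquad q:=\langle w,e\rangle<0.
\end{equation}

\medskip\noindent\emph{Step 3: a family of candidates.}
Let $\kappa>0$ be small and put $L=\kappa^{3/2}$. Let $\mathcal B$ consist of the $L$-Lipschitz functions $b$ on $[0,1]$ with $b(0)=b(1)=0$, extended by zero to $\mathbb R$. This set is convex and compact in the uniform norm, and $|b|\le2L\psi$ on $[0,1]$. We write $b'$ for a Borel version of the derivative with $|b'|\le L$. All $O(\cdot)$ terms below are uniform in $b\in\mathcal B$ and in the variables $y,y',t,u$. Identities for derivatives hold almost everywhere.

For $b\in\mathcal B$ and $t\in[0,1]$, define
\begin{equation}\label{eq:family}
F_y(t)=t+\kappa\psi(t)h(y)+w(y)\,b(G_y(t)),\qquad G_y(t)=\int F_{y'}(t)P(y,dy').
\end{equation}
For fixed $t$, this is a fixed point equation for the bounded measurable function $y\mapsto G_y(t)$, with contraction constant $L\sup w<1/2$. Its unique solution has $G_y(0)=0$ and $G_y(1)=1$, and is uniformly Lipschitz in $t$ and in $b$. Substituting back into \eqref{eq:family} gives
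\begin{equation}\label{eq:Gprime}
G_y'(t)=1+\kappa\psi'(t)g(y)+O(L),\qquad F_y'(t)=1+O(\kappa).
\end{equation}
So $F_y$ and $G_y$ are increasing bi-Lipschitz bijections of $[0,1]$. Thus $(F_y)$ is a posterior family with ABC approximation $(G_y)$. Moreover $F_y-G_y=\kappa\psi\,(h-g)(y)+O(L)$. By \eqref{eq:hw}, for small $\kappa$ and every $b\in\mathcal B$, ABC is incorrect with positive $\eta$-probability.

It remains to find $b$ for which $\Delta(u):=\Pr(p_0\le u)-u$ vanishes identically. In the rest of this proof, $\E$ refers to $(y,y')\sim\eta(dy)P(y,dy')$. Write
\[
\tau=\tau_y(u)=G_y^{-1}(u),\qquad U=U(u)=G_{y'}(\tau_y(u)).
\]
Since $\Delta(u)=\E\{F_y(\tau)-G_y(\tau)\}$,
\begin{equation}\label{eq:Delta}
\Delta(u)=b(u)-\E\{w(y')b(U)\}+\kappa\E\{(h-g)(y)\psi(\tau)\}.
\end{equation}
The function $\Delta$ is Lipschitz, vanishes at $0$ and $1$, and depends continuously on $b$ in the uniform norm. By \eqref{eq:Gprime}, $\tau'$ and $U'$ equal $1+O(\kappa)$, and so $\tau-u$ and $U-u$ are $O(\kappa\psi(u))$. Differentiating \eqref{eq:Delta} and using $\eta(h-g)=0$ gives
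\begin{equation}\label{eq:first}
(b-\Delta)'(u)=\E\{w(y')b'(U)\}+O(\kappa^2).
\end{equation}

In Case A, the right side has absolute value at most $L\,\eta(Pw)+O(\kappa^2)\le L$ for small $\kappa$. So $b\mapsto b-\Delta$ is a continuous map of $\mathcal B$ into itself. Schauder's theorem gives a fixed point, at which $\Delta=0$. This completes Case A.

\medskip\noindent\emph{Step 4: expansions in Case B.}
Now $\E w(y')=1$, so \eqref{eq:first} leaves no slack and we need a different map. Put $J(u)=\int_0^u\Delta$. Then $J(1)=1/2-\E p_0=0$. Let $X=g(y')-g(y)$. By self-adjointness,
\[
\E\{w(y')X\}=q=\langle h-g,Pw\rangle.
\]
Below, $\psi$, $\psi'$ and $b$ are evaluated at $u$, or at the variable of integration, when no argument is shown.

From \eqref{eq:family}, $G_y(t)=t+\kappa\psi(t)g(y)+b(t)Pw(y)+O(\kappa L\psi(t))$. Setting $t=\tau$ gives
\[
\tau=u-\kappa\psi\,g(y)-b\,Pw(y)+O(\kappa^2\psi).
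\]
Expand $\psi(\tau)$ about $u$ in \eqref{eq:Delta}, and use $\nu(h-g)=0$ and \eqref{eq:caseB}. This yields
\begin{equation}\label{eq:Delta2}
\Delta(u)=-\E[w(y')\{b(U)-b\}]-\kappa q\psi'b+O(\kappa^3\psi).
\end{equation}
By \eqref{eq:Gprime}, $U'=1+\kappa\psi'X+O(L)$. Integrating from the nearer endpoint gives $U=u+\kappa\psi X+O(L\psi)$. For $u\le1/2$, a change of variables then gives
\begin{align*}
\int_0^u\{b(U)-b\}&=\int_u^{U(u)}b+\int_0^ub(U)(1-U')\\
&=\kappa X\Bigl(\psi b-\int_0^u\psi'b\Bigr)+O(L^2\psi^2).
\end{align*}
Since $L^2=\kappa^3$, integrating \eqref{eq:Delta2} shows that
\begin{equation}\label{eq:J}
J(u)=-\kappa q\psi b+O(\kappa^3\psi^2).
\end{equation}
For $u\ge1/2$, the same calculation applied to $J(u)=-\int_u^1\Delta$ gives \eqref{eq:J} again.

For a constant $\alpha>0$, to be chosen independently of $\kappa$, define
\[
\mathcal Tb=b-\Delta-\frac{\alpha J}{\kappa\psi}.
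\]
This function is locally Lipschitz on $(0,1)$, and tends to zero at both endpoints by \eqref{eq:J}. The map $\mathcal T$ is continuous in the uniform norm, because $|\int_0^uf|\le2\psi(u)\sup|f|$ whenever $\int_0^1f=0$. At a fixed point, $J'=-\alpha J/(\kappa\psi)$, so $J(u)=c\{(1-u)/u\}^{\alpha/\kappa}$. Boundedness forces $c=0$, and then $\Delta=0$. By Schauder's theorem it now suffices to prove that $|(\mathcal Tb)'|\le L$.

\medskip\noindent\emph{Step 5: the derivative bound.}
Combine \eqref{eq:first}, \eqref{eq:Delta2} and \eqref{eq:J}. The two terms in $\psi'b/\psi$ cancel, leaving
\[
(\mathcal Tb)'(u)=\E\left[w(y')\left\{b'(U)+\alpha\,\frac{b(U)-b(u)}{\kappa\psi}\right\}\right]+O(\kappa^2).
\]
Fix $u\in(0,1)$ at which this holds, and a sign $\sigma=\pm1$. Put
\[
Y=\frac{U-u}{\kappa\psi}=X+O(\kappa^{1/2}),\qquad
\chi(x)=x-\sigma\,\frac{b(u+\kappa\psi x)-b(u)}{L\kappa\psi}.
\]
Then $\chi(0)=0$, $0\le\chi'\le2$, and $|Y|\le C_1$ for a fixed constant $C_1$. By \eqref{eq:caseB},
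\begin{align}
\sigma(\mathcal Tb)'(u)/L
&=\E[w(y')\{1-\chi'(Y)+\alpha Y-\alpha\chi(Y)\}]+O(\kappa^{1/2})\notag\\
&\le1+\alpha q-\tfrac12\E\chi'(Y)+\tfrac32\alpha\E|\chi(Y)|+O(\kappa^{1/2}).\label{eq:slack}
\end{align}
We claim that
\begin{equation}\label{eq:poincare}
\E|\chi(Y)|\le C_0\E\chi'(Y)+|q|/3,
\end{equation}
with $C_0>0$ independent of $\kappa,b,u,\sigma$ and $\alpha$. Given this, take $\alpha=1/(3C_0)$. Then \eqref{eq:slack} is at most $1-\alpha|q|/2+O(\kappa^{1/2})\le1$ for small $\kappa$, as required.

To prove \eqref{eq:poincare}, note that $Y$ has the sign of $\tau_y(u)-\tau_{y'}(u)$. As $\lambda$ is symmetric and $\chi$ is non-decreasing, zero is a median of $\chi(Y)$. Hence $\E|\chi(Y)|\le\E|\chi(Y)-c|$ for every constant $c$.

Choose a bounded open convex set $\Omega_0$, with closure in $\Omega$, such that $\lambda(\Omega_0^c)\le|q|/(12C_1)$. Since $F_y(t)-t=O(\kappa\psi(t))$, (a) gives
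\[
|G_y(t)-G_{\tilde y}(t)|\le C\kappa\psi(t)\|y-\tilde y\|
\]
on each compact convex subset of $\Y$. By \eqref{eq:Gprime}, a bound of the same form holds for $\tau_y(u)$, with $\psi(u)$ in place of $\psi(t)$. So $Y$ is a Lipschitz function of $(y,y')$ on $\Omega_0$, uniformly in $\kappa$, $b$ and $u$. The chain rule for Lipschitz functions gives $\|\nabla\{\chi(Y)\}\|\le C\chi'(Y)$ almost everywhere on $\Omega_0$.

Let $c$ be the Lebesgue average of $\chi(Y)$ on $\Omega_0$. By (d) and the $L^1$ Poincar\'e inequality on a bounded convex domain,
\[
\int_{\Omega_0}|\chi(Y)-c|\,d\lambda\le C\int_{\Omega_0}\|\nabla\{\chi(Y)\}\|\,dy\,dy'\le C_0\E\chi'(Y).
\]
Since $|\chi(Y)-c|\le4C_1$, the complement of $\Omega_0$ contributes at most $|q|/3$. This proves \eqref{eq:poincare}. \hfill$\square$

\paragraph{Proof of Result \ref{res:multi}:}
ABC commutes with projection, which gives the last assertion. For a multi-index $\beta$, let $M_\beta(y)=\E(\theta^\beta|y)$. Distributions on $[0,1]^p$ are determined by their moments. So if ABC is incorrect, some $R=M_\beta-PM_\beta$ is non-zero in $L^2(\nu)$. Put $f_v(y)=\E\{(v\cdot\theta)^{|\beta|}\,|\,y\}$. Then $v\mapsto\langle R,f_v-Pf_v\rangle$ is a polynomial in which $v^\beta$ has a positive coefficient. It is therefore non-zero for almost every $v$. For such $v$ the ABC posterior of $v\cdot\theta$ is incorrect on a set of positive measure, and Result \ref{res:ineq} gives $D(v)>0$. \hfill$\square$

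\paragraph{Proof of Result \ref{res:model}:}
We have $D_{\rm mod}=\sum_i\langle f_i-g_i,g_i\rangle$. As $P$ is a self-adjoint contraction,
\[
\langle f_i-g_i,g_i\rangle-\langle f_i-g_i,P(f_i-g_i)\rangle=\langle g_i-Pg_i,g_i\rangle\ge0.
\]
This proves the inequality. For strictly positive definite $K$ it also shows that $D_{\rm mod}=0$ implies exactness. Exactness implies coverage by conditioning on $y_0$.

Suppose that coverage holds, and write $z=g_i(y_0)$. Divide $[0,1]$ into closed intervals $I$ of length at most $\delta$, whose shared endpoints are not atoms of $z$. Coverage gives $|\E\{(\I[m_0=i]-z)\I[z\in I]\}|\le\delta\Pr(z\in I)$. Multiplying by the left endpoint of $I$ and summing gives $|\E\{(\I[m_0=i]-z)z\}|\le2\delta$. Let $\delta\to0$ and sum over $i$ to obtain $D_{\rm mod}=0$. \hfill$\square$

\paragraph{Proof of Result \ref{res:identity}:}
Integration by parts gives $\omega(F,G)^2=\int G^2dF+\int F^2dG-2/3$. Put $a=\E\int F_{y_0}^2\,dF_{y_1}=\E\int F_{y_0}^2\,dG_{y_0}$. By symmetry, $\E\omega(F_{y_0},F_{y_1})^2=2a-2/3$. Since $\E p_0^2=1/3-D$, we also have $\E\omega(F_{y_0},G_{y_0})^2=a-1/3-D$. \hfill$\square$

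\paragraph{Proof of Result \ref{res:error}:}
Let $y_0\sim\mu$, $\theta_0\sim F_{y_0}$ and $z=y_0+s\xi$, with $\xi$ independent of $(\theta_0,y_0)$. Then $\Gamma^s_z$ is the conditional distribution function of $\theta_0$ given $z$. So $\Gamma^s_z(\theta_0)$ is uniform, and its conditional mean given $(\theta_0,y_0)$ is $\bar G^s_{y_0}(\theta_0)$. Decomposing its variance gives
\begin{equation}\label{eq:Ds}
D_s=\E\int\Var\{\Gamma^s_z(t)\,|\,y_0\}\,dF_{y_0}(t).
\end{equation}

\medskip\noindent\emph{Step 1: the derivative in $s$.}
Put $\hat\xi=\E(\xi|z)$ and $T=\E(\|\xi\|^2|z)$, and write $\nabla^2$ for the Laplacian in $z$. Direct differentiation gives
\[
s\nabla\log m_s=-\hat\xi,\qquad s^2\nabla^2\log m_s=T-\|\hat\xi\|^2-d.
\]
Fix $y$ and $t$, and abbreviate $\Gamma=\Gamma^s_z(t)$ and $\gamma=\gamma_s(z-y)$. The functions $\gamma$, $m_s$ and $m_s\Gamma$ solve the heat equation $\partial_v=\frac12\nabla^2$ in $v=s^2$. Hence $\partial_v\Gamma=\frac12\nabla^2\Gamma+\nabla\log m_s\cdot\nabla\Gamma$. Differentiating $\bar G^s_y(t)=\int\gamma\Gamma\,dz$ and integrating by parts,
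\[
\partial_v\bar G^s_y(t)=\int\Gamma\,\{\nabla^2\gamma-\nabla\cdot(\gamma\nabla\log m_s)\}\,dz.
\]
These operations are valid because the derivatives of $\Gamma$ and $\log m_s$ involved are $O(1+T)$, locally uniformly in $s$. Jensen's inequality gives $e^{T/2}\le(2\pi s^2)^{-d/2}/m_s(z)$, so $T=O(1+\|z\|^2)$.

The expression in braces integrates to zero. With $\xi=(z-y)/s$, it equals $\gamma S/s^2$, where
\[
S=\|\xi\|^2-T-(\xi-\hat\xi)\cdot\hat\xi.
\]
Therefore
\[
s\,\partial_s\bar G^s_y(t)=2\,{\rm Cov}\{\Gamma^s_z(t),S\,|\,y_0=y\}.
\]
Now $\E(\|\xi\|^2-T)^2\le\Var\|\xi\|^2=2d$. Also
\[
\E[\{(\xi-\hat\xi)\cdot\hat\xi\}^2\,|\,z]\le(T-\|\hat\xi\|^2)\|\hat\xi\|^2\le T^2/4,
\]
and $\E T^2\le d(d+2)$. So $2(\E S^2)^{1/2}\le\sqrt{8d}+\sqrt{d(d+2)}\le5d$. Applying the Cauchy--Schwarz inequality given $y_0$, and then over $y_0$, we obtain from \eqref{eq:Ds} that
\begin{equation}\label{eq:speed}
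\E\bigl\|s\,\partial_s\bar G^s_{y_0}\bigr\|_{L^2(F_{y_0})}\le5d\sqrt{D_s}.
\end{equation}

\medskip\noindent\emph{Step 2: the limit $s\to0$.}
For each $t$, $\Gamma^s_z(t)=\E\{F_{y_0}(t)|z\}$. Its $L^2$ distance from $F_{y_0}(t)$ is at most that of $\phi(z)$, for any bounded continuous $\phi$. Such functions are dense in $L^2(\mu)$, so $\Gamma^s_z(t)\to F_{y_0}(t)$ in $L^2$. The same then holds for $\bar G^s_{y_0}(t)$. Along a sequence $s_n\to0$, the latter convergence holds almost surely at all rational $t$. It is then uniform in $t$, as $F_{y_0}$ is a continuous distribution function. Minkowski's inequality gives, for almost every $y$,
\[
\omega(F_y,\bar G^\epsilon_y)\le\int_0^\epsilon\|\partial_s\bar G^s_y\|_{L^2(F_y)}\,ds.
\]
Together with \eqref{eq:speed}, this proves \eqref{eq:err1}.

\medskip\noindent\emph{Step 3: a weak triangle inequality.}
For continuous distribution functions $F,G,H$, we show that
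\begin{equation}\label{eq:triangle}
\omega(F,H)\le\sqrt5\,\{\omega(F,G)+\omega(H,G)\}.
\end{equation}
Put $a=F-G$ and $c=H-G$. The function $\Psi(a,c)=\int_0^a(c^2-x^2)_+\,dx$ is continuously differentiable, with $|\partial_c\Psi|\le2c^2$. Since $a$ and $c$ vanish at $\pm\infty$, we have $\int d\Psi(a,c)=0$. Hence
\[
\int(c^2-a^2)_+\,da\le2\int c^2\,(dH+dG)=4\omega(H,G)^2.
\]
Using $c^2\le a^2+(c^2-a^2)_+$ and $dF=dG+da$, we get $\int c^2dF\le\omega(F,G)^2+5\omega(H,G)^2$. The triangle inequality in $L^2(F)$ now gives $\omega(F,H)\le2\omega(F,G)+\sqrt5\,\omega(H,G)$, which implies \eqref{eq:triangle}.

\medskip\noindent\emph{Step 4: rejection ABC.}
Let $R(y)=\int\omega(F_y,\Gamma^\epsilon_z)\gamma_\epsilon(z-y)\,dz$. By the triangle inequality in $L^2(F_y)$, \eqref{eq:Ds} and \eqref{eq:err1}, $\mu(R)$ is at most the expression in braces in \eqref{eq:err2}.

If $\|y-y'\|\le\epsilon$, then
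\[
\int\min\{\gamma_\epsilon(z-y),\gamma_\epsilon(z-y')\}\,dz\ge\Pr\{|N(0,1)|>1/2\}>0.6.
\]
Apply \eqref{eq:triangle} with $G=\Gamma^\epsilon_z$ and integrate against this minimum. This gives $\omega(F_y,F_{y'})\le4\{R(y)+R(y')\}$. With $P$ the operator of the uniform kernel, Minkowski's inequality then yields $\omega(F_y,G^\epsilon_y)\le4\{R(y)+PR(y)\}$ for $\mu$-almost every $y$.

Finally, the closed ball $B(y',\epsilon)$ is covered by at most $5^d$ balls of radius $\epsilon/2$. If $B'$ is one of them and $y\in B'$, then $B'\subseteq B(y,\epsilon)$. So $\int_{B'}\mu(dy)/\mu(B(y,\epsilon))\le1$, and
\[
\mu(PR)=\int R(y')\int_{B(y',\epsilon)}\frac{\mu(dy)}{\mu(B(y,\epsilon))}\,\mu(dy')\le5^d\mu(R).
\]
This proves \eqref{eq:err2}. \hfill$\square$

\paragraph{Proof of Result \ref{res:finite}:}
Put $\delta=\{\mu(Z)/(N-1)\}^{1/2}$, $Z_i=Z(y_i)$, $p_i=G_{y_i}(\theta_i)$ and $c_i=(p_i-1/2)^2-\Var(p_0)$. Then $|c_i|\le1/4$ and $\E(Z_ic_i)=0$. Given $(\theta_i,y_i)$, each of $W_i(\hat p_i-p_i)$ and $W_i-Z_i$ is an average of $N-1$ independent centred terms with second moments at most $Z_i$. So each has mean absolute value at most $\delta$. By independence and $Z_i\le1$,
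\[
\E\Bigl|N^{-1}\sum_iZ_ic_i\Bigr|\le\delta/4,\qquad
\E\Bigl|N^{-1}\sum_iZ_i-\mu(Z)\Bigr|\le\delta.
\]
Let $\bar W=N^{-1}\sum_iW_i$. Since $(p-1/2)^2$ is $1$-Lipschitz on $[0,1]$,
\[
\E(\bar W|\hat D-D|)\le\E(W_1|\hat p_1-p_1|)+\E\Bigl|N^{-1}\sum_iW_ic_i\Bigr|\le\tfrac32\delta.
\]
Also $\E|\bar W-\mu(Z)|\le2\delta$ and $|\hat D-D|\le1/4$. Hence $\mu(Z)\E|\hat D-D|\le2\delta$. \hfill$\square$

\end{document}
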